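# A short proof of the lift-and-project gap for the asymmetric TSP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Watson proved that the balanced LP relaxation of the asymmetric TSP has integrality gap at least $3/2-o(1)$ after one round of the Lovász–Schrijver or Sherali–Adams procedure. The known proofs rest on the recursive gap-2 instances of Charikar, Goemans and Karloff. We give a short, self-contained proof with no recursion and no induction. The instance is a circular ladder with duplicated vertices, and the fractional solution is an average of some tours and one cycle cover of cost zero. The proof also covers the standard relaxation and the semidefinite operator $N_+$. As a by-product, $o(n)$ rounds of Sherali–Adams or $N_+$ do not reduce the asymptotic integrality gap of the standard relaxation.

## 1. Introduction

### Definitions

An *instance* of the asymmetric TSP is a complete digraph $(V,E)$ on $n$ nodes with nonnegative distances $d$ satisfying the triangle inequality. A *tour* is a directed Hamiltonian cycle. We identify arc sets with their incidence vectors.

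The *standard relaxation* $P$ consists of all $x\in[0,1]^E$ with
$$x(\delta^+(v))=x(\delta^-(v))=1\quad(v\in V),\qquad x(\delta^+(S))\ge 1\quad(\emptyset\ne S\subsetneq V).$$
Here $\delta^+$ and $\delta^-$ denote leaving and entering arcs. The *balanced relaxation* $P_{\rm bal}\supseteq P$ weakens the degree constraints to $x(\delta^+(v))=x(\delta^-(v))$.

For a convex set $Q\subseteq[0,1]^E$, let $\operatorname{cone}(Q)=\{\lambda(1,x):\lambda\ge0,\ x\in Q\}$. Following Lovász and Schrijver [8], we have $x\in N(Q)$ if there is a symmetric *protection matrix* $X$, indexed by $\{0\}\cup E$, whose rows satisfy
$$X_0=\operatorname{diag}(X)=(1,x),\qquad X_e,\ X_0-X_e\in\operatorname{cone}(Q)\quad(e\in E).$$
If $X$ can also be chosen positive semidefinite, then $x\in N_+(Q)$. One round of the Sherali–Adams procedure [9] coincides with $N$. Directly from the definitions,
$$N_+(P)\subseteq N(P)\subseteq N(P_{\rm bal}).$$

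The *integrality gap* of a relaxation $Q$ on an instance is the minimum cost of a tour divided by $\min_{x\in Q}d\cdot x$. The gap of the relaxation is the worst case over $n$-node instances.

### Previous results

Charikar, Goemans and Karloff [1] proved that $P$ has gap at least $2-o(1)$, using a recursively defined family of digraphs.

Watson's main theorem [10, Theorem 1] states that **$N(P_{\rm bal})$ has gap at least $3/2-o(1)$**. He uses the digraphs of [1] and quotes their lower bound on tour cost. He builds a protection matrix from arc sets called frames, whose symmetry requires a case analysis over the levels of the recursion.

Cheriyan, Gao, Georgiou and Singla [2] replaced frames by a decomposition into cycles. Theirs is the simplest earlier proof I know. For $t$ rounds of Sherali–Adams they obtain gap $1+\frac{1-\varepsilon}{t+1}$ for $P_{\rm bal}$, again on the digraphs of [1]. A harder argument gives $1+\frac{1-\varepsilon}{2t+3}$ for $P$. Their solutions are not positive semidefinite.

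Both proofs of Watson's theorem survive one round by raising the value of each arc from $1/2$ to $2/3$. This loses a factor $4/3$. To end at $3/2$ they must therefore start from gap $2$, so they need the recursion of [1] to unbounded depth, together with its lower bound on tours.

### What is new

We give a lifting argument that asymptotically loses nothing. It then suffices to start from gap $3/2$, which one ladder and a short counting argument provide.

**Theorem 1.** *For all integers $r\ge3$ and $n\ge 2r^2(r+1)$, there is an $n$-node instance on which $N_+(P)$, and hence also $N(P_{\rm bal})$, has integrality gap at least*
$$\frac32\Bigl(1-\frac1r\Bigr)\Bigl(1-\frac1{2r}\Bigr).$$

Taking $r$ as large as possible gives $3/2-O(n^{-1/3})$, which implies Watson's theorem. Thus $O(\varepsilon^{-3})$ nodes suffice for gap $3/2-\varepsilon$, where the earlier proofs use exponentially many in $1/\varepsilon$.

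Section 2 is the entire proof. The only outside fact it uses is that a connected digraph with in-degree equal to out-degree at each vertex has an Euler circuit. Section 3, which is not needed for Theorem 1, extends the argument to $o(n)$ rounds.

**Sources of ideas.** The ladder is essentially the depth-two graph of [1], and its LP gap of $3/2$ is not new; see also [5]. The cycle argument in Lemma 2(a) is the "good decomposition" property of [2]. Reading lift-and-project as conditioning a distribution is standard; see, for example, [6]. Large cliques appear in Cheung's instances for the symmetric TSP [3]. The count in Step 4 is in the spirit of Cook and Dash's example $\sum_i x_i\ge 1/2$ [4]. The new ingredient, to my knowledge, is to mix a cycle cover of cost zero with many tours that differ from it in disjoint places.

## 2. Proof of Theorem 1

### Step 1. The ladder

The digraph $G$ has $r$ disjoint *rungs*, indexed modulo $r$. Each rung is a path with $r$ edges between a *top* and a *bottom* vertex, with each edge replaced by two opposite arcs of cost $1$.

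Rungs $i$ and $i+1$ are joined by a *link* consisting of two arcs of cost $r$. One goes from top $i$ to top $i+1$, and the other from bottom $i+1$ to bottom $i$.

```
 ... --> o -----> o -----> o --> ...    top ring: arcs of cost r
         |        |        |
         :        :        :            rungs: r edges, cost 1 each way
         |        |        |
 ... <-- o <----- o <----- o <-- ...    bottom ring: arcs of cost r
```

There are $r(r+1)$ vertices, each with in-degree and out-degree $2$. The total cost of the arcs is $4r^2$.

**Lemma 2.**

*(a) At least two arcs of $G$ leave every nonempty proper vertex set.*

*(b) Every closed walk visiting all vertices of $G$ costs at least $3r(r-1)$.*

*Proof.* (a) The arcs partition into directed cycles: the top ring, the bottom ring, and the 2-cycles in the rungs. Deleting the arcs of any one of these cycles leaves $G$ connected. So every cut is crossed by at least two of the cycles, and each of them crosses it in both directions.

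(b) Charge the cost of each step of the walk to the rung in which the step ends. Each rung is entered through a link at least once, so it is of one of three kinds.

1. *It is entered at least twice.* The entries cost at least $2r$, and reaching its $r-1$ interior vertices costs at least $r-1$. Its charge is at least $3r-1$.
2. *It is entered once and left at the same end.* The walk must go to the far end and back. Its charge is at least $r+2r=3r$.
3. *It is entered once and left at the opposite end.* Its charge is at least $r+r=2r$. The entering and leaving arcs belong to the same link, so the other link at this rung is never used.

Deleting two links disconnects $G$, so at most one link is unused. Hence at most two rungs are of the third kind, and the walk costs at least $(r-2)(3r-1)+4r\ge 3r(r-1)$. ∎

### Step 2. The instance

Replace each vertex of $G$ by a *cluster* of at least $2r$ copies, using $n$ nodes in total. The distance from a copy of $u$ to a copy of $v$ is the shortest-path distance from $u$ to $v$ in $G$. These distances satisfy the triangle inequality and are zero within each cluster.

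A tour of this instance yields a closed walk of the same cost through all vertices of $G$. By Lemma 2(b),
$$\text{every tour costs at least }3r(r-1).\tag{1}$$

### Step 3. One cycle cover and $r$ tours

In each cluster, fix a directed cycle through all its nodes. Let $C$ be the union of these cycles. It has cost $0$ and satisfies the degree constraints of $P$.

In each cluster cycle, choose $r$ pairs of arcs, numbered $1,\dots,r$, with no arc in two pairs. Define a tour $T_i$ as follows. Delete the $i$th pair from every cluster cycle, which splits each cluster into two directed paths (a path may be a single node). An Euler circuit of $G$ passes through each vertex twice. Replace these two passages by the two paths in that vertex's cluster.

The result $T_i$ visits every node exactly once. Its arcs between clusters correspond one-to-one to the arcs of $G$, so it costs at most $4r^2$.

**Lemma 3.**

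*(a) In any given coordinate, at most one of $T_1,\dots,T_r$ differs from $C$.*

*(b) A convex combination of $C,T_1,\dots,T_r$ lies in $P$ if the tours have total weight at least $1/2$.*

*Proof.* (a) The tour $T_i$ leaves a node by the same arc as $C$ does, unless that arc of $C$ belongs to an $i$th pair. For each node, this exception occurs for at most one $i$.

(b) All of $C,T_1,\dots,T_r$ are 0/1 vectors satisfying the degree constraints. Let $\emptyset\ne S\subsetneq V$. If $S$ splits a cluster, then $C$ leaves $S$, and so does every tour. Otherwise $S$ is a union of clusters, and every $T_i$ leaves $S$ at least twice, by Lemma 2(a). In both cases the combination gives $\delta^+(S)$ value at least $1$. ∎

### Step 4. The protection matrix

Let $Z$ be a uniformly random entry of the list
$$T_1,\ \dots,\ T_r,\ \underbrace{C,\ \dots,\ C}_{r-1}.$$
Viewing $(1,Z)$ as a column vector, put
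$$x=\mathbb E[Z],\qquad X=\mathbb E\bigl[(1,Z)(1,Z)^{\mathsf T}\bigr].$$
The matrix $X$ is symmetric and positive semidefinite. Since $Z$ is a 0/1 vector, $X_0=\operatorname{diag}(X)=(1,x)$. Moreover,
$$X_e=\mathbb E[Z_e\,(1,Z)],\qquad X_0-X_e=\mathbb E[(1-Z_e)(1,Z)].$$
So it suffices to show that $\mathbb E[Z\mid Z_e=b]\in P$ whenever the event $Z_e=b$ has positive probability.

If $b\ne C_e$, the conditioning leaves only tours in the list. If $b=C_e$, it leaves the $r-1$ copies of $C$ and, by Lemma 3(a), at least $r-1$ tours. In both cases Lemma 3(b) applies. Therefore $x\in N_+(P)$.

Finally, $d\cdot x\le \frac{r}{2r-1}\cdot4r^2$. By (1), the gap is at least
$$\frac{3r(r-1)(2r-1)}{4r^3}=\frac32\Bigl(1-\frac1r\Bigr)\Bigl(1-\frac1{2r}\Bigr).$$
This proves Theorem 1. ∎

**Remark.** Zero distances are allowed in [10], but they are not essential. Adding $1/n$ to every distance between distinct nodes preserves the triangle inequality. It adds exactly $1$ to the cost of $x$ and of every tour, so the gap remains at least $3/2-O(1/r)$.

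## 3. A by-product: many rounds

The same construction applies to any starting instance and any number of rounds.

Write $N_+^t$ for $t$ iterations of $N_+$. The level-$t$ Sherali–Adams relaxation $\mathrm{SA}^t(P)$ is defined as follows. Multiply each constraint $a\cdot x-\beta\ge0$ of $P$ by each product $\prod_{e\in I}x_e\prod_{e\in J}(1-x_e)$, where $I,J$ are disjoint and $|I|+|J|\le t$. Reduce using $x_e^2=x_e$, and replace each monomial $\prod_{e\in F}x_e$ by a variable $y_F$, with $y_\emptyset=1$. Then project onto the variables $y_{\{e\}}$.

Call a random vector $Z\in\{0,1\}^E$ *$t$-good* if $\mathbb E[Z\mid A]\in P$ for every event $A$ of positive probability that is defined by fixing at most $t$ coordinates. The following fact is standard.

**Lemma 4.** *If $Z$ is $t$-good, then $\mathbb E[Z]\in \mathrm{SA}^t(P)\cap N_+^t(P)$.*

*Proof.* Set $y_F=\mathbb E[\prod_{e\in F}Z_e]$. Each Sherali–Adams constraint becomes $\mathbb E[\mathbf 1_A\,(a\cdot Z-\beta)]\ge0$, where $A$ fixes at most $t$ coordinates. This holds because $Z$ is $t$-good.

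For $N_+^t$, use induction on $t$. The case $t=0$ is immediate. For $t\ge1$, conditioning on an event $Z_e=b$ of positive probability gives a $(t-1)$-good vector, whose mean lies in $N_+^{t-1}(P)$. As in Step 4, $\mathbb E[(1,Z)(1,Z)^{\mathsf T}]$ is then the required protection matrix. ∎

**Theorem 5.** *Suppose $P$ has integrality gap $\alpha$ on some fixed instance with positive LP value, and let $t=o(n)$. Then $\mathrm{SA}^t(P)$ and $N_+^t(P)$ have gap at least $\alpha-o(1)$ on $n$-node instances.*

*The same holds for the symmetric TSP and its standard relaxation, given by $x(\delta(v))=2$, $x(\delta(S))\ge2$ and $0\le x\le1$.*

*Proof.* Let the fixed instance have $k$ nodes and a rational optimal LP solution $x^*$ of cost $\lambda$. Choose a positive integer $q$ such that $qx^*$ is integral. Let $G$ be the multigraph with $qx^*_e$ copies of each arc $e$. All its in-degrees and out-degrees equal $q$, at least $q$ arcs leave each nonempty proper vertex set, and its total cost is $q\lambda$.

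Put $M=\lfloor n/(kq)\rfloor$, and take $n$ large enough that $M>\max(t,2)$. Replace each vertex by a cluster of at least $qM$ copies, using $n$ nodes in total. Distances are inherited from the fixed instance and are zero within clusters. By shortcutting, this does not decrease the optimal tour cost.

Repeat Step 3 with $M$ disjoint sets of $q$ arcs in each cluster cycle, in place of $r$ pairs. This gives a cycle cover $C$ of cost $0$ and tours $T_1,\dots,T_M$ of cost $q\lambda$. The proof of Lemma 3 shows that:

- in each coordinate, at most one $T_i$ differs from $C$;
- a convex combination of $C,T_1,\dots,T_M$ lies in $P$ if the tours have total weight at least $1/q$.

Let $Z$ be uniform on the list consisting of the $M$ tours and $(q-1)(M-t)$ copies of $C$. Fixing at most $t$ coordinates either excludes $C$ or leaves at least $M-t$ tours. In both cases, tours make up at least a $1/q$ fraction of what remains. So $Z$ is $t$-good, and
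$$d\cdot\mathbb E[Z]=\frac{Mq\lambda}{M+(q-1)(M-t)}\le\frac{\lambda}{1-t/M}.$$
By Lemma 4, the gap is at least $\alpha(1-t/M)=\alpha-o(1)$.

In the symmetric case, $G$ is undirected and $2q$-regular, and every cut has at least $2q$ edges. Orient it along an Euler circuit. All in-degrees and out-degrees are then $q$, and at least $q$ arcs leave each nonempty proper set. Construct $Z$ as above with $2t$ in place of $t$, and put $Z'_{\{u,v\}}=Z_{(u,v)}+Z_{(v,u)}$.

The vector $Z'$ has the same cost as $Z$. It is a 0/1 vector because neither $C$ nor any $T_i$ contains a 2-cycle. An event fixing at most $t$ coordinates of $Z'$ is a disjoint union of events fixing at most $2t$ coordinates of $Z$. So the conditional mean of $Z$ lies in $P$, and the conditional mean of $Z'$ has all degrees $2$ and all cuts at least $2$. Lemma 4, whose proof works for any polytope in the unit cube, finishes the argument. ∎

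We now combine Theorem 5 with two published bounds. For every $\varepsilon>0$, the standard relaxation has gap at least $2-\varepsilon$ on some asymmetric instance [1], and at least $4/3-\varepsilon$ on some symmetric instance (classical; see, for example, [3]).

**Corollary 6.** *After $o(n)$ rounds of Sherali–Adams or of $N_+$, the standard relaxation has gap at least $2-o(1)$ for the asymmetric TSP, and at least $4/3-o(1)$ for the symmetric TSP.*

The symmetric bound for $N_+$ is due to Cheung [3]. The other three statements are, to my knowledge, new. The asymmetric bound removes all four limitations that Watson lists after his theorem: a single round, the balanced relaxation, the constant $3/2$, and $N$ in place of $N_+$. The symmetric Sherali–Adams bound answers a question in [10, Section 4].

## References

1. M. Charikar, M. X. Goemans and H. Karloff. On the integrality ratio for the asymmetric traveling salesman problem. *Mathematics of Operations Research* 31(2):245–252, 2006.
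2. J. Cheriyan, Z. Gao, K. Georgiou and S. Singla. On integrality ratios for asymmetric TSP in the Sherali–Adams hierarchy. *Mathematical Programming* 159:1–29, 2016. arXiv:1405.0945.
3. K. K. H. Cheung. On Lovász–Schrijver lift-and-project procedures on the Dantzig–Fulkerson–Johnson relaxation of the TSP. *SIAM Journal on Optimization* 16(2):380–399, 2005.
4. W. Cook and S. Dash. On the matrix-cut rank of polyhedra. *Mathematics of Operations Research* 26(1):19–30, 2001.
5. P. Elliott-Magwood. *The Integrality Gap of the Asymmetric Travelling Salesman Problem.* PhD thesis, University of Ottawa, 2008.
6. W. Fernandez de la Vega and C. Kenyon-Mathieu. Linear programming relaxations of maxcut. *Proceedings of SODA 2007*, 53–61.
7. G. Dantzig, R. Fulkerson and S. Johnson. Solution of a large-scale traveling-salesman problem. *Journal of the Operations Research Society of America* 2:393–410, 1954. (Origin of the standard relaxation.)
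8. L. Lovász and A. Schrijver. Cones of matrices and set-functions and 0–1 optimization. *SIAM Journal on Optimization* 1:166–190, 1991.
9. H. Sherali and W. Adams. A hierarchy of relaxations between the continuous and convex hull representations for zero-one programming problems. *SIAM Journal on Discrete Mathematics* 3(3):411–430, 1990.
10. T. Watson. Lift-and-project integrality gaps for the traveling salesperson problem. arXiv:1107.1265, 2011.
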